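\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\mc}{\mathcal}
\newcommand{\rP}{\mathrm{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title[Mean values of $L$-functions in even characteristic]
{A short proof of the mean value theorem for quadratic $L$-functions
in even characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11M38, 11R11, 11R58}
\keywords{$L$-functions, mean values, Artin--Schreier extensions}

\begin{abstract}
Let $q$ be a power of $2$. Bae and Jung determined, for
$\mathrm{Re}(s)\ge\frac12$, the mean value of $L(s,\chi_u)$ over the real,
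the inert imaginary and the ramified imaginary quadratic extensions of
$\bF_q(T)$ of genus $g$. We prove their theorem for the three families at once,
using one Euler product and the maximum modulus principle.
No approximate functional equation is needed.
The proof also lowers the error term at $s=\frac12$ to $O(q^{(1+\eps)g})$,
which yields an asymptotic formula there even for $q=2$.
\end{abstract}
\maketitle

\section{Introduction}

The problem of averaging quadratic $L$-functions goes back to Gauss, whose
conjectures on mean class numbers concern the point $s=1$ and were settled by
Lipschitz and Siegel \cite{Si44}. Averages over fundamental discriminants were
later studied by Jutila \cite{Ju81} and by Goldfeld and Hoffstein \cite{GH85}.

Over $k=\bF_q(T)$ with $q$ odd, Hoffstein and Rosen \cite{HR92} treated the
problem with Eisenstein series, and Andrade and Keating \cite{AK12} treated the
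central point with an approximate functional equation. For lower order terms see
Florea \cite{Fl17} and Jung \cite{Ju26}.

For even $q$, Chen \cite{Ch08} averaged over quadratic orders. Thunder
\cite[Corollary 1]{Th13} averaged over all quadratic extensions of genus $g$ of a
global function field. His formula has no condition at infinity and requires
$\mathrm{Re}(s)>\frac12$. Bae and Jung \cite[Theorem 2.4]{BJ18} reached the
critical line, for each of the three splitting types of the infinite place of
$k$. Theirs is the only proof of this result that we know. It starts from three
approximate functional equations. The square terms in the resulting sums are
evaluated through truncated M\"obius sums, the other terms are bounded by a
combinatorial argument, and the pieces are assembled for each family in turn.

The purpose of this paper is to prove the theorem of Bae and Jung without these
steps. The argument has two parts. First, for a fixed polynomial $f$, the
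generating series of $\chi_u(f)$ over a family is an explicit rational function,
which is read off from the differential $df/f$. This gives the mean value of
$L(s,\chi_u)$ on a line just to the left of $\mathrm{Re}(s)=\frac32$, where all
series converge absolutely. Second, the error term, suitably normalized, is
holomorphic, periodic and invariant under $s\mapsto1-s$. The maximum modulus
principle therefore carries the estimate across the critical strip. The outcome,
Theorem \ref{main}, is sharper than the original statement. We use no result of
\cite{BJ18}. From the theory of function fields we need only the genus formula,
the functional equation and the residue theorem.

Both parts have antecedents. The expression of an Artin--Schreier symbol as a
residue of $u\,df/f$ is due to Schmid \cite{Sc36}. For simple poles in odd
characteristic it appears in the work of Entin and Pirani \cite[\S2.4]{EP21} on
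statistics of zeros. Euler products are a standard tool for counting
Artin--Schreier extensions; see Lagemann \cite{La12}. Our use of the maximum
principle is a one-variable form of the convexity argument for multiple Dirichlet
series \cite{DGH03,GZ23}. The shape of our main term is the one predicted by the
recipe of \cite{CFKRS}, which MacMillan \cite{Ma21} adapted to even
characteristic.

\section{Statement of results}

\subsection{Background on $\A=\bF_q[T]$}
Fix a power $q$ of $2$, and let $\A=\bF_q[T]$ and $k=\bF_q(T)$. We write $\A^+$
for the set of monic polynomials, $P$ for a monic irreducible polynomial, and
$|f|=q^{\deg f}$. A place $v$ of $k$ is either some $P$ or the place $\infty$ of
degree $1$. Its residue field $\bF_v$ has $|v|=q^{\deg v}$ elements. We put
$\sigma=\mathrm{Re}(s)$. Implied constants depend only on $q$ and $\eps$ unless
otherwise indicated.

Since there are $q^n$ monic polynomials of degree $n$, we have
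\begin{equation}\label{zeta}
\zeta_\A(s):=\sum_{f\in\A^+}|f|^{-s}=\frac1{1-q^{1-s}},\qquad
\prod_P(1-w^{\deg P})=1-qw
\end{equation}
for $\sigma>1$ and $|w|<q^{-1}$. Let $\omega(h)$ be the number of $P$ dividing a
nonzero $h\in\A$. For $C\ge1$ and $\eps>0$,
\begin{equation}\label{omega}
C^{\omega(h)}\ll_{C,\eps}|h|^{\eps},
\end{equation}
because $C\le|P|^\eps$ for all but finitely many $P$.

\subsection{Quadratic extensions in even characteristic}
For $j\ge1$ let
\[
W_{P,j}=\{Q/P^{2j-1}: Q\in\A,\ \deg Q<\deg P\},\qquad
W_{\infty,j}=\bF_q\,T^{2j-1}.
\]
Thus $W_{v,j}$ is an additive group of order $|v|$. Its nonzero elements have a
pole of order $2j-1$ at $v$ and no other pole. Put
\[
U_v(e)=W_{v,1}\oplus\dots\oplus W_{v,e},\qquad U_v=\bigcup_{e\ge0}U_v(e),
\]
with $U_v(0)=\{0\}$. Fix $\xi\in\bF_q$ with $\Tr_{\bF_q/\bF_2}\xi=1$. We call
$u\in k$ \emph{normalized} if it is a finite sum
\begin{equation}\label{normal}
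u=\alpha+\sum_v u_v,\qquad \alpha\in\{0,\xi\},\quad u_v\in U_v .
\end{equation}
This is a partial fraction expansion, so it is unique. Let
$n(u)=\sum_ve_v\deg v$, where $e_v$ is the least $e$ with $u_v\in U_v(e)$.
The three families of \cite{BJ18} consist of the normalized $u$ with $n(u)=n$
and the following behaviour at infinity. To each we attach a number $\kappa$.
\[
\begin{array}{c|c|c|r}
\text{family}&\text{condition}&\text{type}&\kappa\\ \hline
\mc I_n&u_\infty\ne0&\text{ramified imaginary}&0\\
\mc F_n&u_\infty=0,\ \alpha=0&\text{real}&1\\
\mc F'_n&u_\infty=0,\ \alpha=\xi&\text{inert imaginary}&-1
\end{array}
\]
From now on $\mc H$ stands for any one of $\mc I,\mc F,\mc F'$, and $g\ge1$.

Let $u\in\mc H_{g+1}$, and let $K_u$ be the splitting field of $X^2+X+u$ over $k$.
By \cite[Proposition III.7.8]{St93}, $K_u$ is a quadratic extension with constant
field $\bF_q$ and genus $g$, ramified exactly at the poles of $u$. The place
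$\infty$ ramifies, splits or is inert according as $\kappa=0$, $1$ or $-1$.

\subsection{Characters and $L$-functions}
For $u\in k$ put $\chi_u(P)=0$ if $P$ is a pole of $u$. Otherwise put
$\chi_u(P)=1$ if $X^2+X\equiv u \pmod P$ is solvable and $\chi_u(P)=-1$ if not.
Extend $\chi_u$ to $\A^+$ by complete multiplicativity, and for $u\in\mc H_{g+1}$
define
\[
L(s,\chi_u)=\sum_{f\in\A^+}\frac{\chi_u(f)}{|f|^s}\quad(\sigma>1),\qquad
L^*(s,\chi_u)=\frac{L(s,\chi_u)}{1-\kappa q^{-s}} .
\]
Comparing Euler factors shows that $L^*(s,\chi_u)=\zeta_{K_u}(s)/\zeta_k(s)$.
By \cite[Theorem V.1.15]{St93}, this is a polynomial in $q^{-s}$ and
\begin{equation}\label{FE}
q^{sg}L^*(s,\chi_u)=q^{(1-s)g}L^*(1-s,\chi_u).
\end{equation}

\subsection{Main results}
Let
\[
\rP(s)=\prod_P\Big(1-\frac1{|P|^s(|P|+1)}\Big),\qquad
G(s)=\zeta_\A(2s)\rP(2s),\qquad
\eta(s)=\frac{1-\kappa q^{-s}}{1-\kappa q^{s-1}} .
\]
In \S3 we continue $G$ meromorphically to $\sigma>-\frac12$, and we find that
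\begin{equation}\label{count}
\#\mc I_{g+1}=\frac{2q^{2g+1}}{\zeta_\A(2)},\qquad
\#\mc F_{g+1}=\#\mc F'_{g+1}=\frac{q^{2g+2}}{\zeta_\A(2)} .
\end{equation}
At a removable singularity, every formula below is to be read by continuity.

\begin{thm}\label{main}
The function
\[
M_g(s)=G(s)+\eta(s)\,q^{(1-2s)g}\,G(1-s)
\]
is holomorphic for $-\frac12<\sigma<\frac32$, and the following hold uniformly
in $s$.
\begin{enumerate}
\item For $0<\eps\le\frac12$ and $\frac12\le\sigma\le\frac32-\eps$,
\[
\sum_{u\in\mc H_{g+1}}L(s,\chi_u)
=\#\mc H_{g+1}\,M_g(s)+O\big(q^{(\frac32-\sigma+\eps)g}\big).
\]
\item For $\sigma\ge1$,
\[
\sum_{u\in\mc H_{g+1}}L(s,\chi_u)=\#\mc H_{g+1}\,G(s)+O(q^{g}).
\]
\end{enumerate}
\end{thm}

The main terms of \cite{BJ18} are written differently. Put
$c_g(s)=G(s)/\zeta_\A(2)$ for $\sigma\ge1$, and
\[
c_g(\tfrac12)=\frac{\rP(1)}{\zeta_\A(2)}
\Big(g+1+\frac{\kappa}{\kappa-\sqrt q}+\frac2{\log q}\frac{\rP'}{\rP}(1)\Big).
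\]
For $\frac12\le\sigma<1$ and $s\ne\frac12$, put
\[
c_g(s)=\frac{\zeta_\A(2s)}{\zeta_\A(2)}
\Big(\rP(2s)-\eta(s)q^{(1-2s)(g+1)}\rP(2-2s)\Big)+\rP(1)R_g(s),
\]
where
\begin{align*}
R_g(s)&=\frac{\zeta_\A(2s)}{\zeta_\A(2)}
\Big(\eta(s)q^{(1-2s)(g-[\frac{g-1}2])}-q^{(1-2s)([\frac g2]+1)}\Big)\\
&\qquad-(\kappa q^{-s})^g
\Big(\kappa q^{[\frac g2]-s}+\eta(s)q^{[\frac{g-1}2]}\Big).
\end{align*}
For $\kappa=0,1,-1$, the function $c_g$ is respectively the coefficient
$\alpha_g,\beta_g,\gamma_g$ of \cite{BJ18}, with the multiples of $\rP(1)$
collected in $R_g$. In comparing, note that $\kappa/(\kappa-\sqrt q)$ equals $0$,
$\zeta_\A(\frac12)$, $\zeta_\A(0)/\zeta_\A(\frac12)$ in the three cases, and that
$\eta(s)=\zeta_\A(2-s)/\zeta_\A(1+s)$ when $\kappa=1$.

\begin{thm}[Bae and Jung {\cite[Theorem 2.4]{BJ18}}]\label{BJ}
Let $s_1=\frac12(1+\log_q2)$. Let $N_g=2q^{2g+1}$ if $\mc H=\mc I$, and
$N_g=q^{2g+2}$ otherwise. For $\sigma\ge\frac12$,
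\[
\sum_{u\in\mc H_{g+1}}L(s,\chi_u)=c_g(s)N_g+
\begin{cases}
O(2^{\frac g2}q^{(2-\sigma)g})&\text{if }\sigma<s_1,\\
O(gq^{\frac{3g}2})&\text{if }\sigma\ge s_1.
\end{cases}
\]
\end{thm}

The statement in \cite{BJ18} is slightly weaker. It omits a punctured
neighbourhood of $s=\frac12$, and for $\mc F$ also one of $s=1$. For $\mc I$ it
has an extra factor $g$ in the first error term.

At $s=\frac12$, Theorem \ref{main} has the error term $O(q^{(1+\eps)g})$, and we
shall see that $M_g(\frac12)=\zeta_\A(2)c_g(\frac12)$. Hence the hypothesis $q>2$
can be removed from \cite[Corollary 2.6]{BJ18}.

\begin{cor}
For every fixed power $q$ of $2$, as $g\to\infty$,
\[
\frac1{\#\mc H_{g+1}}\sum_{u\in\mc H_{g+1}}L(\tfrac12,\chi_u)\sim(g+1)\rP(1).
\]
\end{cor}

\section{Preliminaries}

\subsection{A local sum}
Fix $f\in\A^+$. For a finite field $F$ of characteristic $2$, let
$\psi_F(a)=(-1)^{\Tr_{F/\bF_2}a}$. This is a nontrivial character of $F$, and
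$\psi_F(a)=1$ exactly when $X^2+X=a$ is solvable in $F$. So if no pole of $u$
divides $f$, then
\begin{equation}\label{trace}
\chi_u(f)=\psi_{\bF_q}\Big(\sum_{f(\theta)=0}u(\theta)\Big),
\end{equation}
the roots being counted with multiplicity. In particular
$\chi_{u_1+u_2}(f)=\chi_{u_1}(f)\chi_{u_2}(f)$ for such $u_1,u_2$, and
$\chi_\xi(f)=(-1)^{\deg f}$.

Call a place $v$ \emph{admissible} if $v=P\nmid f$, or if $v=\infty$ and $\deg f$
is even. For admissible $v$ put $m_v=\frac12\ord_v(df/f)$, that is,
\[
m_P=\tfrac12\ord_P f',\qquad m_\infty=\tfrac12(\deg f-\deg f'-2).
\]
The derivative $f'$ is a polynomial in $T^2$, hence a square. If $f$ is a square,
then $f'=0$ and every $m_v$ is $+\infty$. Otherwise $f'\ne0$, the $m_v$ are
nonnegative integers, and the two formulas give
\begin{equation}\label{size}
\prod_{v\text{ admissible}}|v|^{m_v}\le|f|^{1/2}.
\end{equation}

\begin{lem}\label{local}
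For admissible $v$ and $e\ge0$,
\[
\sum_{u\in U_v(e)}\chi_u(f)=
\begin{cases}|v|^e&\text{if }e\le m_v,\\ 0&\text{if }e>m_v.\end{cases}
\]
\end{lem}

\begin{proof}
The map $u\mapsto\chi_u(f)$ is a character of $U_v$. It suffices to show that it
is trivial on $W_{v,j}$ for $j\le m_v$, and nontrivial for $j=m_v+1$ when $m_v$
is finite.

For $u\in U_v$, the differential $u\,df/f=\sum_\theta u\,dT/(T-\theta)$ is regular
away from $v$ and the roots of $f$. Indeed, if $v\ne\infty$ then $u$ vanishes at
$\infty$, where $df/f$ has at most a simple pole. The residues at the roots of $f$
add up to $\sum_\theta u(\theta)$, and all residues on
$\mathbb P^1(\overline{\bF}_q)$ add up to $0$. So \eqref{trace} becomes
\[
\chi_u(f)=\psi_{\bF_v}\big(\res_v(u\,df/f)\big).
\]
Here $\res_v\in\bF_v$ is the residue at one fixed point above $v$; the residues
at the other points above $v$ are its conjugates.

For nonzero $u\in W_{v,j}$, the order of $u\,df/f$ at $v$ is $2(m_v-j)+1$. If
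$j\le m_v$, the residue vanishes. If $j=m_v+1$, the pole is simple, so the
additive map $u\mapsto\res_v(u\,df/f)$ from $W_{v,j}$ to $\bF_v$ is injective.
Both groups have order $|v|$, so it is onto, and the character is nontrivial.
\end{proof}

\subsection{The sum over a family}
Let $\delta(f)=\prod_{P\mid f}\frac{|P|}{|P|+1}$ if $f$ is a square, and
$\delta(f)=0$ otherwise.

\begin{prop}\label{charsum}
Let $0<\eps\le\frac12$. For all $f\in\A^+$ and $n\ge1$,
\[
\sum_{u\in\mc H_n}\chi_u(f)
=\delta(f)\,\#\mc H_n+O\big(q^{\eps n}|f|^{\frac12-\frac\eps3}\big).
\]
\end{prop}

\begin{proof}
Let $Z_f(w)=\sum_{n\ge0}w^n\sum_{u\in\mc H_n}\chi_u(f)$. By Cauchy's inequality,
it is enough to show that $Z_f-\delta(f)Z_1$ is holomorphic for $|w|<1$ and is
$O(|f|^{\frac12-\frac\eps3})$ on the circle $|w|=q^{-\eps}$.

Let $v$ be admissible. For $e\ge1$, the $u\in U_v$ with $n(u)=e\deg v$ form the
set $U_v(e)\setminus U_v(e-1)$. Hence Lemma \ref{local} gives
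\[
E_v:=\sum_{u\in U_v}\chi_u(f)w^{n(u)}=(1-w^{\deg v})S_v,
\quad\text{where}\quad S_v=\sum_{e=0}^{m_v}(qw)^{e\deg v}.
\]
For $u$ as in \eqref{normal}, $\chi_u(f)$ vanishes unless $u_P=0$ for all
$P\mid f$, and then it equals $\chi_\alpha(f)\prod_v\chi_{u_v}(f)$. Therefore, by
\eqref{zeta}, we have the identity of formal power series
\begin{equation}\label{euler}
Z_f=Y\prod_{P\nmid f}E_P
=Y\,\frac{1-qw}{\prod_{P\mid f}(1-w^{\deg P})}\prod_{P\nmid f}S_P .
\end{equation}
The factor $Y$ is the sum over $\alpha$ and $u_\infty$. It is $1$ for $\mc F$ and
$(-1)^{\deg f}$ for $\mc F'$. For $\mc I$ it is $0$ if $\deg f$ is odd and
$2(E_\infty-1)$ if $\deg f$ is even.

Put $C=(1-2^{-\eps})^{-1}$, so that $|1-w^{\deg P}|^{-1}\le C$ on the circle.

Suppose that $f$ is not a square. Then each $S_v$ is a polynomial, and $S_P=1$
unless $P\mid f'$. So $Z_f$ is holomorphic for $|w|<1$. On the circle, summing a
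geometric series gives $|S_v|\le C|v|^{(1-\eps)m_v}$. By \eqref{size} and
\eqref{omega},
\[
Z_f\ll C^{\omega(ff')}|f|^{\frac{1-\eps}2}\ll|f|^{\frac12-\frac\eps3}.
\]

Suppose that $f$ is a square. Then $S_v=(1-(qw)^{\deg v})^{-1}$, and
\eqref{euler} reads
\begin{equation}\label{square}
Z_f=Z_1\prod_{P\mid f}\frac{1-(qw)^{\deg P}}{1-w^{\deg P}},\qquad
(1-q^2w)Z_1=
\begin{cases}2(q-1)w&\text{for }\mc I,\\ 1-qw&\text{for }\mc F,\ \mc F'.\end{cases}
\end{equation}
At the simple pole $w=q^{-2}$ of $Z_1$, the product equals $\delta(f)$. So
$Z_f-\delta(f)Z_1$ is holomorphic for $|w|<1$. On the circle we have $Z_1\ll1$,
and the product has modulus at most
\[
\prod_{P\mid f}2C|P|^{1-\eps}\le(2C)^{\omega(f)}|f|^{\frac{1-\eps}2}
\ll|f|^{\frac12-\frac\eps3}.\qedhere
\]
\end{proof}

Expanding $Z_1$ in \eqref{square} gives \eqref{count}.

\subsection{An auxiliary lemma}

\begin{lem}\label{G}
For $\sigma>\frac12$ we have $\sum_{f\in\A^+}\delta(f)|f|^{-s}=G(s)$. The function
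\[
G^*(s)=G(s)/(1-\kappa q^{-s})
\]
continues to $\sigma>-\frac12$ as a meromorphic function of $q^{-s}$. Its only
poles there are simple and lie where $q^{1-2s}=1$.
\end{lem}

\begin{proof}
With $x=|P|^{-2s}$, the Euler factor of the series at $P$ is
\[
1+\frac{|P|}{|P|+1}\,\frac x{1-x}=\frac{1-x/(|P|+1)}{1-x}
=\frac{1-x/|P|}{1-x}\Big(1+\frac{x}{(|P|+1)(|P|-x)}\Big).
\]
The middle expression is the Euler factor of $G$. The last one gives
\[
G(s)=\frac{1-q^{-2s}}{1-q^{1-2s}}
\prod_P\Big(1+\frac1{(|P|+1)(|P|^{1+2s}-1)}\Big).
\]
This product converges absolutely and locally uniformly for $\sigma>-\frac12$,
and $1-\kappa q^{-s}$ divides $1-q^{-2s}$.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{BJ}}

\subsection{Proof of Theorem \ref{main}}
Put $\sigma_0=\frac32-\frac\eps4$. Multiply the formula of Proposition
\ref{charsum} by $|f|^{-s}$ and sum over $f$. Since
$\sum_f|f|^{-1-\eps/12}$ converges, Lemma \ref{G} gives
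\begin{equation}\label{right}
\sum_{u\in\mc H_{g+1}}L(s,\chi_u)=\#\mc H_{g+1}\,G(s)+O(q^{\eps g})
\qquad(\sigma\ge\sigma_0).
\end{equation}

For $-\frac12<\sigma<\frac32$, let $\Phi(s)=q^{sg}G^*(s)$ and
\[
\Delta(s)=\sum_{u\in\mc H_{g+1}}q^{sg}L^*(s,\chi_u)
-\#\mc H_{g+1}\big(\Phi(s)+\Phi(1-s)\big).
\]
By the definitions,
\begin{equation}\label{error}
\sum_{u\in\mc H_{g+1}}L(s,\chi_u)-\#\mc H_{g+1}\,M_g(s)
=(1-\kappa q^{-s})\,q^{-sg}\,\Delta(s).
\end{equation}
Let $a$ be a pole of $\Phi(s)$ or of $\Phi(1-s)$. By Lemma \ref{G} it is simple
and $q^{2a-1}=1$. Since $\Phi$ is a function of $q^{-s}$, we get
$\Phi(1-s)=\Phi(2a-s)$, so the residues of $\Phi(s)$ and $\Phi(1-s)$ at $a$
cancel. Thus $\Delta$ is holomorphic in the strip, and by \eqref{error} so is
$M_g$.

On the line $\sigma=\sigma_0$ we have $|1-\kappa q^{-s}|\ge\frac12$. Also
$G^*(1-s)$ is bounded there, being continuous and periodic. So \eqref{right} and
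\eqref{count} give
\begin{equation}\label{bound}
\Delta(s)\ll q^{(\sigma_0+\eps)g}+q^{(3-\sigma_0)g}\ll q^{(\frac32+\eps)g}
\end{equation}
on this line. By \eqref{FE} we have $\Delta(s)=\Delta(1-s)$, so \eqref{bound}
also holds on the line $\sigma=1-\sigma_0$. In the variable $q^{-s}$, these lines
are the boundary circles of a closed annulus on which $\Delta$ is holomorphic. By
the maximum modulus principle, \eqref{bound} holds for
$1-\sigma_0\le\sigma\le\sigma_0$. Inserting it in \eqref{error} proves (1), in
the larger range $\frac12\le\sigma\le\sigma_0$.

For (2), take $\eps=\frac12$. If $\sigma\ge\sigma_0$, use \eqref{right}. If
$1\le\sigma\le\sigma_0$, then \eqref{error} is $O(q^g)$. In this range
$G^*(1-s)$ is bounded, by Lemma \ref{G}, so
\[
\#\mc H_{g+1}\big(M_g(s)-G(s)\big)
=\#\mc H_{g+1}(1-\kappa q^{-s})q^{(1-2s)g}G^*(1-s)\ll q^g .
\]
This completes the proof.\qed

\subsection{Proof of Theorem \ref{BJ}}
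By \eqref{count}, $N_g=\zeta_\A(2)\,\#\mc H_{g+1}$. Since $s_1\le1$, the case
$\sigma\ge1$ follows from Theorem \ref{main}\,(2). For $\frac12\le\sigma<1$,
Theorem \ref{main}\,(1) with $\eps=\frac12$ has the error term
$O(q^{(2-\sigma)g})$, which is within both of the stated bounds. It remains only
to check that $M_g(s)=\zeta_\A(2)c_g(s)$ in this range.

From $\zeta_\A(2-2s)=-q^{1-2s}\zeta_\A(2s)$ we get
\[
M_g(s)=\frac{\rP(2s)-\eta(s)q^{(1-2s)(g+1)}\rP(2-2s)}{1-q^{1-2s}} .
\]
We have $\eta(\frac12)=1$ and $\eta'(\frac12)=2\kappa\log q/(\sqrt q-\kappa)$, so
l'H\^opital's rule gives
\[
M_g(\tfrac12)=\rP(1)\Big(g+1-\frac{\eta'(\frac12)}{2\log q}\Big)
+\frac{2\rP'(1)}{\log q}=\zeta_\A(2)c_g(\tfrac12).
\]

For $s\ne\frac12$ the claim is that $R_g$ vanishes identically. Let
$m=[\frac g2]$, so that $g-[\frac{g-1}2]=m+1$. If $\kappa=0$, then $\eta=1$ and
the claim is clear. If $\kappa=\pm1$, put $y=\kappa q^{-s}$. Then
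$q^{1-2s}=qy^2$ and $\eta=qy(1-y)/(qy-1)$, whence
\[
\eta-1=\frac{1-qy^2}{qy-1},\qquad
y+\frac\eta q=\frac{(q-1)y^2}{qy-1},\qquad
y+\eta=\frac{(q-1)y}{qy-1}.
\]
By the first identity, the first term of $R_g$ is $(q-1)q^my^{2m+2}/(qy-1)$. The
term subtracted from it is $q^my^{2m}(y+\eta/q)$ if $g=2m$, and
$q^my^{2m+1}(y+\eta)$ if $g=2m+1$. By the other two identities, the difference is
$0$ in both cases.\qed

\begin{thebibliography}{99}

\bibitem{AK12} J. C. Andrade and J. P. Keating,
\emph{The mean value of $L(\frac12,\chi)$ in the hyperelliptic ensemble},
J. Number Theory \textbf{132} (2012), 2793--2816.

\bibitem{BJ18} S. Bae and H. Jung,
\emph{Average values of $L$-functions in even characteristic},
J. Number Theory \textbf{186} (2018), 269--303.
Statements are numbered as in arXiv:1701.01493.

\bibitem{Ch08} Y.-M. J. Chen,
\emph{Average values of $L$-functions in characteristic two},
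J. Number Theory \textbf{128} (2008), 2138--2158.

\bibitem{CFKRS} J. B. Conrey, D. W. Farmer, J. P. Keating, M. O. Rubinstein and
N. C. Snaith, \emph{Integral moments of $L$-functions},
Proc. London Math. Soc. \textbf{91} (2005), 33--104.

\bibitem{DGH03} A. Diaconu, D. Goldfeld and J. Hoffstein,
\emph{Multiple Dirichlet series and moments of zeta and $L$-functions},
Compositio Math. \textbf{139} (2003), 297--360.

\bibitem{EP21} A. Entin and N. Pirani,
\emph{Local statistics for zeros of Artin--Schreier $L$-functions},
arXiv:2107.02131.

\bibitem{Fl17} A. M. Florea,
\emph{Improving the error term in the mean value of $L(\frac12,\chi)$ in the
hyperelliptic ensemble}, Int. Math. Res. Not. IMRN (2017), no.~20, 6119--6148.

\bibitem{GZ23} P. Gao and L. Zhao,
\emph{First moment of central values of some primitive Dirichlet $L$-functions
with fixed order characters}, arXiv:2308.10602.

\bibitem{GH85} D. Goldfeld and J. Hoffstein,
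\emph{Eisenstein series of $\frac12$-integral weight and the mean value of real
Dirichlet $L$-series}, Invent. Math. \textbf{80} (1985), 185--208.

\bibitem{HR92} J. Hoffstein and M. Rosen,
\emph{Average values of $L$-series in function fields},
J. Reine Angew. Math. \textbf{426} (1992), 117--150.

\bibitem{Ju26} H. Jung,
\emph{The period-three secondary term in the mean value of $L(\frac12,\chi_D)$ in
the hyperelliptic ensemble}, arXiv:2608.22717.

\bibitem{Ju81} M. Jutila,
\emph{On the mean value of $L(\frac12,\chi)$ for real characters},
Analysis \textbf{1} (1981), 149--161.

\bibitem{La12} T. Lagemann,
\emph{Distribution of Artin--Schreier extensions},
J. Number Theory \textbf{132} (2012), 1867--1887.

\bibitem{Ma21} J. MacMillan,
\emph{Conjectures for the integral moments and ratios of $L$-functions in even
characteristic}, arXiv:2110.00477.

\bibitem{Sc36} H. L. Schmid,
\emph{\"Uber das Reziprozit\"atsgesetz in relativ-zyklischen algebraischen
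Funktionenk\"orpern mit endlichem Konstantenk\"orper},
Math. Z. \textbf{40} (1936), 94--109.

\bibitem{Si44} C. L. Siegel,
\emph{The average measure of quadratic forms with given determinant and
signature}, Ann. of Math. \textbf{45} (1944), 667--685.

\bibitem{St93} H. Stichtenoth,
\emph{Algebraic function fields and codes}, Universitext, Springer, Berlin, 1993.

\bibitem{Th13} J. L. Thunder,
\emph{On sums involving products and quotients of $L$-functions over function
fields}, arXiv:1310.8572.

\end{thebibliography}
\end{document}
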